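\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\p{\partial}
\def\so{{\cal S}_1}
\def\tC{\tilde C}

\begin{document}

\title{The FIO calculus for folded cross caps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linearized marine seismic imaging with fold caustics leads to Fourier integral
operators $F$ whose canonical relations are folded cross caps. Felea and
Greenleaf showed that $F^*F$ is then a paired Lagrangian operator, with an
artifact half an order smoother than its pseudodifferential part. We derive this
from Plancherel's theorem and the Morse lemma, with no normal form for the cross
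cap. Their theorem also asserts that the canonical relation of the artifact is a
two-sided fold. We prove this for elliptic folded cross caps. For hyperbolic ones
we show that it can fail, and we prove it under a condition which is both
necessary and sufficient.
\end{abstract}

\section{Introduction}

This article concerns the normal operator of a linearized inverse problem in
seismology. In the model of Nolan and Symes \cite{nosy}, a singular perturbation
of a known smooth soundspeed is mapped to surface data by a Fourier integral
operator (FIO) $F$, and an image is formed by applying $F^*$. Under the traveltime
injectivity condition, $F^*F$ is pseudodifferential. Caustics can destroy this
property and produce artifacts. For a single source and fold caustics,
Nolan \cite{no} and Felea \cite{fel} placed $F^*F$ in a class
$I^{2m,0}(\Delta,\tC)$, where $\Delta$ is the diagonal and $\tC$ is a two-sided
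fold.

For the overdetermined marine data set, Felea and Greenleaf \cite{fg} found that
the canonical relation $C$ of $F$ is a \emph{folded cross cap}. Their main result,
\cite[Thm.~6.1]{fg}, makes two assertions about an operator
$F\in I^{m-\frac14}(C)$ associated with any such relation:
\begin{itemize}
\item[(A)] $F^*F\in I^{2m-\frac12,\frac12}(\Delta,\tC)$, for a symmetric canonical
relation $\tC$;
\item[(B)] $\tC$ is a two-sided fold, with fold surface $\Delta\cap\tC$.
\end{itemize}
Sobolev estimates for such classes were later obtained by Felea, Greenleaf and
Pramanik \cite{fgp}, and the theorem was applied to borehole data in \cite{fggn}.

The proof in \cite{fg} develops a method of Greenleaf and Uhlmann \cite{gruh}.
It finds weak normal forms for both projections of $C$, reconciles them, and
expands a generating function around a model. After stationary phase, (A) comes
from a singular change of variables and a pushforward argument, and (B) from
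several pages of derivative estimates.

Our purpose is to give a direct proof. We put the Fourier variables on the data
side, so that Plancherel's theorem computes the kernel of $F^*F$. Kuranishi's
trick and the Morse lemma then reduce its phase exactly to
\[
\psi(x,y,\theta)+(x_d-y_d)|\theta|\,Q(u),\qquad u\in\R^2,
\]
where $d$ is the number of spatial variables and $Q$ is a nondegenerate quadratic
form. The first term parametrizes $\tC$, and integration in $u$ yields (A). The
symmetry $x\leftrightarrow y$ reduces (B) to a single Taylor coefficient. These
tools are classical. Generating functions are used in a similar way in the $L^2$
theory of FIOs \cite[\S25.3]{ho}, \cite{grse}, and a phase with the factor
$x_d-y_d$ already appears in \cite[\S\S5--6]{fg}.

That Taylor coefficient can vanish. \emph{Assertion (B) holds for all elliptic
folded cross caps, but it is false for some hyperbolic ones.} We therefore prove
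(A) for every folded cross cap, and (B) in exactly the cases in which it is true.
As in \cite{fg}, we work microlocally near a critical point of $C$, and we
verify (A) through the multi-phase description of $I^{p,l}$.

In \S2 we recall the singularity classes and formulate the condition for (B), and
in \S3 we recall the classes $I^{p,l}$. A family of models, including the
counterexample, is computed in \S4. The theorem is stated and proved in \S5, which
is independent of \S4. Finally, \S6 treats the global statement and the
product-type definition of $I^{p,l}$, under which the hyperbolic case of (A)
loses a logarithm.

\section{Canonical relations and singularity classes}

Let $\dim X=n$ and $\dim Y=d=n-1$. Points of $T^*X$ are written $(z,\zeta)$, and
points of $T^*Y$ are written $(x,\xi)$ or $(y,\eta)$, with $y=(y',y_d)$. Operators
act on half-densities. A canonical relation
$C\subset(T^*X\setminus0)\times(T^*Y\setminus0)$ has dimension $2n-1$, and
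$\zeta\cdot dz=\eta\cdot dy$ on it. Its projections $\pi_L$ to $T^*X$ and $\pi_R$
to $T^*Y$ have the same critical set, $\so$.

The projection $\pi_R$ is a \emph{submersion with folds} if near each critical
point it can be written as
\begin{equation}\label{adapted}
(s,u)\mapsto(s,g(s,u)),\qquad s\in\R^{2d-1},\ u\in\R^2,
\end{equation}
with $g_{uu}$ nonsingular. This Hessian is then nonsingular in all coordinates of
the form (\ref{adapted}); see \cite{gogu}. The fold is \emph{elliptic} if $g_{uu}$
is definite and \emph{hyperbolic} otherwise. The set $\so=\{g_u=0\}$ has
codimension two, its image is locally a hypersurface $\Sigma$, and the range of
$d\pi_R$ at points of $\so$ is $T\Sigma$.

The projection $\pi_L$ is a \emph{cross cap} if the maximal minors of $d\pi_L$
generate the ideal of the codimension two submanifold $\so$, and the kernel of
$d\pi_L$ at each point of $\so$ is a line not tangent to $\so$.

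\begin{definition}[\cite{fg}]\label{def-fcc}
$C$ is a \emph{folded cross cap} if $\pi_R$ is a submersion with folds, $\pi_L$ is
a cross cap, and $\pi_R(\so)$ and $\pi_L(\so)$ are nonradial, i.e., the canonical
one-form vanishes on none of their tangent spaces.
\end{definition}

The two nonradiality conditions are equivalent, since both say that
$\zeta\cdot dz=\eta\cdot dy$ is nowhere zero as a form on $\so$.

Let $\rho$ be a defining function for $\Sigma$. Then $\rho\circ\pi_R$ and its
differential vanish on $\so$. Its Hessian at $c\in\so$ is a quadratic form $q_c$
on $T_cC$, determined by $C$ up to a nonzero factor. By (\ref{adapted}), $q_c$
descends to the plane $T_cC/T_c\so$, where it is equivalent to $\pm g_{uu}$.

\begin{definition}
Let $V$ span the kernel of $d\pi_L$ at $c\in\so$. We call $C$ \emph{nonnull} at
$c$ if $q_c(V)\ne0$.
\end{definition}

The cross cap condition gives $V\notin T_c\so$. Hence \emph{an elliptic folded
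cross cap is always nonnull}. A hyperbolic one is nonnull unless $V$ falls on one
of the two null lines of $q_c$ in $T_cC/T_c\so$.

We use the following standard local results from \cite{ho}.
\begin{itemize}
\item[(F1)] A nonradial conic hypersurface in $T^*Y\setminus0$ can be mapped to
$\{\eta_d=0\}$ by a homogeneous canonical transformation (Thm.~21.1.9).
\item[(F2)] Given a conic Lagrangian in $T^*X\setminus0$, there are coordinates
$z$ on $X$ whose dual variables $\zeta$ are coordinates on the Lagrangian
(Thm.~21.2.16).
\item[(F3)] A Lagrangian distribution on a manifold of dimension $D$ can be
written microlocally, modulo $C^\infty$, using any nondegenerate phase function
that parametrizes the Lagrangian (Prop.~25.1.5). With $N$ phase variables, an
amplitude in $S^\mu$ corresponds to order $\mu+\frac N2-\frac D4$.
\item[(F4)] If $g(s_0,\cdot)$ has a nondegenerate critical point, then after a
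change of the variable $u$, smooth in $s$, we have $g(s,u)=h(s)+Q(u)$, with $Q$ a
fixed nondegenerate quadratic form (the Morse lemma, Appendix~C.6).
\end{itemize}

\section{Paired Lagrangian distributions}

These classes originate with Melrose and Uhlmann \cite{meuh} and Guillemin and
Uhlmann \cite{guuh}. We describe them by the multi-phase functions of
Mendoza \cite{men}, in the form used in \cite[Def.~3.5, Rem.~3.7]{fg}.

Let $\Lambda_0,\Lambda_1$ be conic Lagrangians over a manifold of dimension $D$,
intersecting cleanly in codimension one. Let $\phi(\omega;\Theta;\sigma)$ be
homogeneous of degree one in $(\Theta,\sigma)\in(\R^N\setminus0)\times\R$. It is a
\emph{multi-phase function} for $(\Lambda_0,\Lambda_1)$ if $\phi|_{\sigma=0}$ is a
nondegenerate phase function for $\Lambda_0$ and $\phi$, with phase variables
$(\Theta,\sigma)$, is a nondegenerate phase function for $\Lambda_1$.

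\begin{definition}\label{def-ipl}
$I^{p,l}(\Lambda_0,\Lambda_1)$ consists of the locally finite sums of elements of
$I^{p+l}(\Lambda_0)$, elements of $I^p(\Lambda_1)$, and integrals
\begin{equation}\label{ipl}
\iint e^{i\phi(\omega;\Theta;\sigma)}A(\omega;\Theta;\sigma)\,d\Theta\,d\sigma .
\end{equation}
Here $\phi$ is a multi-phase function, and $A$ is supported in
$|\sigma|\lesssim|\Theta|$ and is a symbol-valued symbol of order
$(\tilde p,\tilde l)$:
\[
|\p_\Theta^\alpha\p_\sigma^\beta\p_\omega^\gamma A|\le C_{\alpha\beta\gamma}
(1+|\Theta|+|\sigma|)^{\tilde p-|\alpha|}(1+|\sigma|)^{\tilde l-\beta}.
\]
The orders are related by
\begin{equation}\label{orders}
p=\tilde p+\tilde l+\tfrac{N+1}2-\tfrac D4,\qquad l=-\tilde l-\tfrac12 .
\end{equation}
\end{definition}

Away from $\Lambda_0\cap\Lambda_1$, these distributions have order $p+l$ on
$\Lambda_0$ and order $p$ on $\Lambda_1$. For canonical relations, $I^{p,l}(C_0,C_1)$
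denotes the operators with kernels in $I^{p,l}(C_0',C_1')$, where the prime changes
the sign of the second covector. As usual, composition on either side with an FIO
of order zero associated with a canonical graph preserves the orders and transforms
the pair of relations \cite{guuh,men}.

\section{Model cases}

Let $n\ge3$, and write $z=(z',v)\in\R^{n-2}\times\R^2$ and $y=(y',t)$. Fix a
nondegenerate symmetric bilinear form $B$ on $\R^2$ and a vector
$\nu\in\R^2\setminus0$, and put $Q(v)=B(v,v)$. On the cone $\theta_1>0$ in
$\R^{n-2}$, consider the phase function
\[
(z'-y')\cdot\theta+G(v,t)\theta_1,\qquad G(v,t)=tQ(v)+t^2B(v,\nu).
\]
The model of \cite[\S5]{fg} has $Q=v_2^2-v_1^2$ and $\nu=(0,1)$. The associated
canonical relation is
\[
y'=z'+Ge_1,\qquad \zeta=(\theta,\theta_1G_v),\qquad\eta=(\theta,-\theta_1G_t),
\]
where
\[
G_t=Q(v+t\nu)-t^2Q(\nu),\qquad G_v=B(2tv+t^2\nu,\cdot).
\]

In the coordinates $(y,\theta,v)$, the projection $\pi_R$ has the form
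(\ref{adapted}). It is a submersion with folds, with $\so=\{v+t\nu=0\}$. In the
coordinates $(z,\theta,t)$, the kernel of $d\pi_L$ on $\so$ is spanned by $V=\p_t$,
which is not tangent to $\so$. The components of $G_{vt}=2B(v+t\nu,\cdot)$ generate
the ideal of $\so$, so $\pi_L$ is a cross cap. The form $\theta\cdot dy'+\eta_d\,dt$
does not vanish on $\so$. Thus every choice of $B$ and $\nu$ gives a folded cross
cap. Taking $\rho=\eta_d-t^2Q(\nu)\eta_1$, we get
$\rho\circ\pi_R=-\theta_1Q(v+t\nu)$. The model is therefore nonnull if and only if
$Q(\nu)\neq0$.

\begin{proposition}\label{counter}
Let $Q(\nu)=0$; for example, $Q=v_2^2-v_1^2$ and $\nu=(1,1)$. Let $F$ be a properly
supported FIO associated with the model and noncharacteristic at some $c_0\in\so$.
Then the wave front relation of $F^*F$ is not contained in the union of $\Delta$
and a two-sided fold.
\end{proposition}

\begin{proof}
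Two points $(z,\theta,s)$ and $(z,\theta,t)$ with $s\ne t$ have the same image
under $\pi_L$ exactly when $2v+(s+t)\nu=0$. This equation is nondegenerate in $v$,
so the composition $F^*F$ is transverse at such pairs. Since $Q(\nu)=0$, both $G$
and $G_t$ vanish for $v\in\R\nu$. The pairs therefore correspond bijectively to the
points of
\[
\Lambda=\{(y',s,\theta,0;\ y',t,\theta,0):\ s\ne t\}.
\]
By the transverse calculus \cite[Thm.~25.2.3]{ho}, $F^*F$ is microlocally an FIO on
$\Lambda$, and it is noncharacteristic at the points coming from pairs near $c_0$.
A two-sided fold as in the statement would thus contain an open piece of $\Lambda$.
But the projections of a two-sided fold are local diffeomorphisms off a
hypersurface, whereas $\Lambda$ projects into $\{\eta_d=0\}$.
\end{proof}

The nonnull condition enters \cite[\S6]{fg} tacitly. In the notation used there,
$q(V)$ is a nonzero multiple of $2\theta_1+6S_7$, and $S_7$ is normalized to vanish
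at the base point. This cannot be done in the example above.

\section{The general case}

\begin{theorem}\label{main}
Let $C$ be a folded cross cap and $c_0\in\so$. There are a conic neighborhood $U$
of $c_0$ in $C$ and a canonical relation $\tC$, with
$U^t\circ U\subset\Delta\cup\tC$, for which the following hold.
\begin{itemize}
\item[(a)] $\tC$ is symmetric and intersects $\Delta$ cleanly in codimension one.
If $F\in I^{m-\frac14}(X,Y;C)$ is properly supported, with wave front relation in
$U$, then
\[
F^*F\in I^{2m-\frac12,\frac12}(\Delta,\tC).
\]
\item[(b)] If $C$ is nonnull at $c_0$, and in particular if $C$ is elliptic, then
$\tC$ is a two-sided fold with fold surface $\Delta\cap\tC$. If $C$ is not nonnull
at $c_0$, then neither projection of $\tC$ is a fold at $(\pi_Rc_0,\pi_Rc_0)$.
\end{itemize}
\end{theorem}

\begin{remark}
The marine scattering operator has $m=1$ \cite{nosy,fg}. Its normal operator thus
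has order $2$ on $\Delta$ and order $\frac32$ on $\tC$, whether or not the nonnull
condition holds.
\end{remark}

The theorem is invariant under composing $F$ on the right with an elliptic FIO of
order zero associated with a canonical graph. By (F1), we may assume that
$\Sigma=\{\eta_d=0\}$, and we take $\rho=\eta_d$. Write
$c_0=(z_0,\zeta_0;y_0,\eta_0)$. Everything below takes place in small conic
neighborhoods of the base points. The only preparation needed is a generating
function.

\begin{proposition}\label{gen}
There are coordinates on $X$ and a function $S(y,\zeta)$, homogeneous of degree one
in $\zeta$, such that $C=\{(S_\zeta,\zeta;\,y,S_y)\}$ near $c_0$. In the coordinates
$(y,\zeta)$, the kernel of $d\pi_L$ on $\so$ is spanned by $V=\p_{y_d}$.
\end{proposition}

\begin{proof}
Since $C$ is Lagrangian, $(0,W)$ is tangent to $C$ if and only if $W$ is
symplectically orthogonal to the range of $d\pi_R$. On $\so$ this range is
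$T\Sigma$, so the kernel of $d\pi_L$ is spanned by $(0,\p_{y_d})$.

The projection $C\to Y$ is a submersion at $c_0$, because $\Sigma\to Y$ is one. Its
fiber $C\cap\{y=y_0\}$ has dimension $n$ and is not tangent to $(0,\p_{y_d})$, so
$\pi_L$ immerses it. On the fiber, $\zeta\cdot dz=\eta\cdot dy=0$, so its image is a
conic Lagrangian. By (F2) we can arrange that $\zeta$ is a coordinate system on the
fiber. Then $(y,\zeta)$ is a coordinate system on $C$, and the function
$S=z\cdot\zeta$ on $C$ satisfies $dS=z\cdot d\zeta+\eta\cdot dy$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the kernel.} The phase $z\cdot\zeta-S(y,\zeta)$ is nondegenerate and
parametrizes $C$. By (F3), modulo a smooth kernel,
\[
Ff(z)=(2\pi)^{-n/2}\iint e^{i(z\cdot\zeta-S(y,\zeta))}a(y,\zeta)f(y)\,dy\,d\zeta,
\qquad a\in S^{m-\frac12},
\]
with $a$ supported in $U$ and vanishing for small $\zeta$. Here the dependence of
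$a$ on $z$ has been removed in the usual way, by Taylor expansion in $z-S_\zeta$ and
integration by parts. We let $z$ range over $\R^n$. For $z$ away from $z_0$,
integration by parts in $\zeta$ shows that the kernel is smooth and decreases
rapidly with all derivatives, so this changes $F^*F$ only by a smooth kernel. By
Plancherel's theorem, $F^*F$ has the kernel
\begin{equation}\label{K0}
K(x,y)=\int e^{i\Phi}\,\overline{a(x,\zeta)}\,a(y,\zeta)\,d\zeta,\qquad
\Phi=S(x,\zeta)-S(y,\zeta).
\end{equation}

\emph{Step 2: the phase.} Write $\Phi=(x-y)\cdot w$, where
\[
w=(w',w_d)=\int_0^1S_y(y+r(x-y),\zeta)\,dr .
\]
Then $w$ is symmetric in $x,y$ and homogeneous of degree one in $\zeta$, and
\[
\pi_R(y,\zeta)=(y,w(y,y,\zeta)).
\]
The range of $d\pi_R$ at $c_0$ contains the $\eta'$ directions. Hence
$\zeta\mapsto w'$ is a submersion, and its value at the base point is
$\eta_0'\ne0$. We can therefore complete $\theta=w'(x,y,\zeta)$, by two functions
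$u$ homogeneous of degree zero, to coordinates $(\theta,u)$ replacing $\zeta$.

For $x=y$, these coordinates put $\pi_R$ in the form (\ref{adapted}), with $g=w_d$.
So $w_d$ has a nondegenerate critical point in $u$ at the base point. Apply (F4) to
$w_d/|\theta|$, with parameters $(x,y,\theta/|\theta|)$. After a change of $u$,
\[
w_d=h(x,y,\theta)+|\theta|Q(u),
\]
with $h$ homogeneous of degree one. Setting $\tau=x_d-y_d$, we obtain
\begin{equation}\label{phase}
\Phi=\psi+\tau|\theta|Q(u),\qquad \psi=(x'-y')\cdot\theta+\tau h(x,y,\theta).
\end{equation}
The point $u=0$ is the unique critical point of $w_d$ on the surface $\{w'=\theta\}$
in $\zeta$-space, and $h$ is the critical value. Consequently, both this point
and $h$ are symmetric in $x,y$. For $x=y$, the point gives an element $(y,\zeta)$ of
$\so$, so that $h(y,y,\theta)=0$.

The Jacobian of $\zeta$ with respect to $(\theta,u)$ is homogeneous of degree two.
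Thus (\ref{K0}) becomes
\begin{equation}\label{K1}
K(x,y)=\iint e^{i(\psi+\tau|\theta|Q(u))}a_1(x,y,\theta,u)\,du\,d\theta ,
\end{equation}
where $a_1$ is a symbol of order $2m+1$ in $\theta$, compactly supported in
$(x,y,u)$ and vanishing for small $\theta$.

\emph{Step 3: the relation $\tC$.} Since $\psi_\theta=x'-y'+\tau h_\theta$ and
$\tau$ is small, $\psi$ is a nondegenerate phase function. Define
\[
\tC=\{(x,\psi_x;\,y,-\psi_y):\ \psi_\theta=0\}.
\]
The equation $\psi_\theta=0$ can be solved for $x'-y'$. So $(\bar y,\theta,\tau)$,
with $\bar y=\frac12(x+y)$, are coordinates on $\tC$. Exchanging $x$ and $y$ changes
the sign of $\psi$, so $\tC$ is symmetric. Where $\tau=0$ on $\tC$, we have $x=y$
and $\xi=\eta=(\theta,0)$. Since $\tau$ vanishes on $\Delta$ and is a coordinate on
$\tC$, the intersection $\Delta\cap\tC$ is the hypersurface $\{\tau=0\}$ of $\tC$,
and it is clean.

By (\ref{phase}), the set on which $\Phi_\zeta=0$ is
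$\{x=y\}\cup\{u=0,\ \psi_\theta=0\}$. By Proposition \ref{gen}, the equation
$\Phi_\zeta=0$ says that $\pi_L(x,\zeta)=\pi_L(y,\zeta)$. At such points
$(\Phi_x,\Phi_y)$ does not depend on whether $\zeta$ or $(\theta,u)$ is held fixed.
Hence $U^t\circ U\subset\Delta\cup\tC$, and on $\tC$,
\begin{equation}\label{xi}
\xi=S_y(x,\zeta),\qquad\eta=S_y(y,\zeta),\qquad\text{where }\zeta
\text{ is the point }u=0 .
\end{equation}

\emph{Step 4: proof of (a).} Put
\[
b(x,y,\theta,\sigma)=\int_{\R^2}e^{i\sigma Q(u)}a_1(x,y,\theta,u)\,du,
\]
so that $K=\int e^{i\psi}\,b(x,y,\theta,\tau|\theta|)\,d\theta$. We claim that
\begin{equation}\label{b}
|\p_\theta^\alpha\p_\sigma^\beta\p_{x,y}^\gamma b|\le C_{\alpha\beta\gamma}\,
|\theta|^{2m+1-|\alpha|}(1+|\sigma|)^{-1-\beta}.
\end{equation}
This is clear for $|\sigma|\le1$, and for $\beta=0$ it is the stationary phase
bound in the plane. The general case follows because
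$\sigma\p_\sigma e^{i\sigma Q}=\frac12u\cdot\p_ue^{i\sigma Q}$, so that applying
$\sigma\p_\sigma$ to $b$ merely replaces $a_1$ by $-\frac12\,{\rm div}_u(ua_1)$.

It remains to make $\sigma$ a phase variable. Let $|Q(u)|,|\tau|\le\delta$ on the
support of $a_1$. Choose an even $\chi\in C_0^\infty(\R)$ equal to $1$ on
$[-2\delta,2\delta]$, and let $\kappa$ be its inverse Fourier transform. As a
function of $\sigma$, $b$ has spectrum in $[-\delta,\delta]$, so
\[
b(x,y,\theta,\tau|\theta|)=\int\kappa(\tau|\theta|-\sigma)\,b(x,y,\theta,\sigma)\,d\sigma .
\]
Inserting the factor $\chi(\sigma/|\theta|)$ changes $K$ by a smooth function.
Indeed, $\kappa$ is a Schwartz function, and where the factor differs from $1$ we
have $|\tau|\theta|-\sigma|\ge\frac12|\sigma|\ge\delta|\theta|$. Writing $\kappa$ as
a Fourier integral in the variable $\lambda/|\theta|$, we get, modulo $C^\infty$,
\[
K=\iiint e^{i\phi}\,\frac{\chi(\lambda/|\theta|)\,\chi(\sigma/|\theta|)}{2\pi|\theta|}
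\,b(x,y,\theta,\sigma)\,d\theta\,d\lambda\,d\sigma,\qquad
\phi=\psi+\lambda\Big(\tau-\frac\sigma{|\theta|}\Big).
\]

Take $\Theta=(\theta,\lambda)\in\R^d$. For $\sigma=0$, the phase is
$(x'-y')\cdot\theta+\tau(h+\lambda)$. It is nondegenerate, with critical set
$\{x=y\}$, and parametrizes $\Delta'$. The critical set of the full phase $\phi$ is
given by
\[
\lambda=0,\qquad\sigma=\tau|\theta|,\qquad\psi_\theta=0 .
\]
These equations are nondegenerate in $(\lambda,\sigma,x')$, and at their solutions
$d_{x,y}\phi=d_{x,y}\psi$. So $\phi$ is a multi-phase function for $(\Delta',\tC')$.
On the support of the amplitude, $|\Theta|+|\sigma|$ is comparable to $|\theta|$.
By (\ref{b}), the amplitude is a symbol-valued symbol of order $(2m,-1)$. With
$N=d$ and $D=2d$, formula (\ref{orders}) gives $p=2m-\frac12$ and $l=\frac12$.

\emph{Step 5: proof of (b).} Fix $\bar y$ and $\theta$, and move along $\tC$ by
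varying $\tau$. Replacing $\tau$ by $-\tau$ exchanges $x$ and $y$, and so leaves the
point $\zeta$ in (\ref{xi}) unchanged. Thus $\zeta$ is an even function of $\tau$.
Also $x'-y'=-\tau h_\theta=O(\tau^2)$, because $h$ vanishes for $x=y$. Hence the
curve $\tau\mapsto(x,\zeta)$ in $C$ starts at a point $c\in\so$ with velocity
$\frac12\p_{y_d}=\frac12V$. By (\ref{xi}), $\xi_d$ is the value of $\rho\circ\pi_R$
along this curve. That function and its differential vanish at $c$, so
\begin{equation}\label{fold}
\xi_d=\tfrac18\,q_c(V)\,\tau^2+O(\tau^3).
\end{equation}

At $\tau=0$ we have $(x,\xi')=(\bar y,\theta)$, so $(x,\xi',\tau)$ are also
coordinates on $\tC$. By (\ref{fold}), the left projection of $\tC$ takes the form
\[
(x,\xi',\tau)\mapsto\big(x,\xi',\tau^2E(x,\xi',\tau)\big),\qquad
E|_{\tau=0}=\tfrac18\,q_c(V).
\]
Its Jacobian determinant is $\tau(2E+\tau E_\tau)$, and its differential has kernel
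$\R\p_\tau$ at $\tau=0$. If $q_{c_0}(V)\neq0$, it is a fold with critical set
$\{\tau=0\}=\Delta\cap\tC$. If $q_{c_0}(V)=0$, the determinant and its differential
both vanish at the base point, and it is not a fold there. The same conclusions
hold for the right projection, since $\tC$ is symmetric.
\end{proof}

\section{Further remarks}

\begin{remark}[The global statement]
Definition \ref{def-fcc} does not control distant points of $C$ having the same
image under $\pi_L$, and a global version of (A) needs some such control. For
instance, replace $Y$ by two disjoint copies of itself and let $F$ act on both.
Then $F^*F$ has off-diagonal blocks of order $2m$.

It suffices that $\pi_L$ be self-transverse at every pair of distinct points with
the same image. To see this, write $F$ as a locally finite sum $\sum F_j$. Take the
wave front relations of the pieces so small that, whenever two of them meet, their
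union lies either in one of the sets $U$ or in an open set on which $\pi_L$ is an
embedding. In the first case, $F_j^*F_k$ is covered by Theorem \ref{main} and
polarization. In the second, it is pseudodifferential of order $2m$, by the clean
calculus with excess one \cite[Thm.~25.2.3]{ho}. If the two wave front relations are
disjoint, the composition is transverse and gives an FIO of order $2m-\frac12$. So
(A) holds globally, with $\tC$ the immersed canonical relation formed by the double
points of $\pi_L$ and their limits on $\so$.
\end{remark}

\begin{remark}[Other dimensions]
The proof of (a) did not use the cross cap condition. Let $\dim X=\dim Y+k$ with
$k\ge0$, and let $\pi_R$ be a submersion with folds with $\Sigma$ nonradial. Then
$u\in\R^{k+1}$, and $b$ has order $-\frac{k+1}2$ in $\sigma$. The same proof gives
$F^*F\in I^{2m-\frac k2,\frac k2}(\Delta,\tC)$ for $F\in I^{m-\frac k4}(C)$. For
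$k=0$ these are the orders found in \cite{no,fel}.
\end{remark}

Finally, \cite{fg} also quotes the definition of \cite{guuh} by product-type
symbols. Denote that class by $I^{p,l}_{GU}(\Lambda_0,\Lambda_1)$. It is not
symmetric in the two Lagrangians. Near their intersection, it consists of the
integrals (\ref{ipl}) for the \emph{reversed} pair $(\Lambda_1,\Lambda_0)$, with
order $p$ on $\Lambda_1$ and $\tilde l=l-\frac12$; see de Hoop, Uhlmann and
Vasy \cite[\S5]{dhuv}. At $l=\frac12$ it differs from the class of Definition
\ref{def-ipl}, and (\ref{K1}) settles this version of (A) as well.

\begin{proposition}
Let $F$ be as in Theorem \ref{main}. In the elliptic case,
$F^*F\in I_{GU}^{2m-\frac12,\frac12}(\Delta,\tC)$. In the hyperbolic case,
$F^*F\in I_{GU}^{2m-\frac12+\epsilon,\frac12-\epsilon}(\Delta,\tC)$ for
$0<\epsilon<1$, and this fails for $\epsilon=0$ if $F$ is noncharacteristic at $c_0$.
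\end{proposition}

\begin{proof}
Since $\chi(\tau)=1$ on the support of $a_1$, Fourier inversion in (\ref{K1}) gives
\[
K=\iint e^{i(\psi+\tau\lambda)}A\,d\theta\,d\lambda,\qquad
A=\int\kappa(\lambda-|\theta|Q(u))\,a_1\,du .
\]
The phase is a multi-phase function for $(\tC',\Delta')$, with $\lambda$ in the role
of $\sigma$. The amplitude is rapidly decreasing where $|\lambda|\ge2\delta|\theta|$.
We have
\[
|\theta|Q\,\kappa'(\lambda-|\theta|Q)=-\tfrac12u\cdot\p_u\big[\kappa(\lambda-|\theta|Q)\big].
\]
So the operators $\p_\lambda$, $\lambda\p_\lambda$, $|\theta|\p_\theta$ and
$\p_{x,y}$ take $A$ to sums of integrals of the same kind, with other Schwartz
functions $\kappa$ and other symbols $a_1$ of order $2m+1$. It is therefore enough
to bound $A$ itself.

Push Lebesgue measure on a disc forward by $r=Q(u)$. The resulting density is
bounded if $Q$ is definite, which gives $|A|\lesssim|\theta|^{2m}$. If $Q$ is
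indefinite, the density is comparable to $|\log|r||\lesssim|r|^{-\epsilon}$ near
$r=0$, which gives $|A|\lesssim|\theta|^{2m+\epsilon}(1+|\lambda|)^{-\epsilon}$.
These are the asserted orders.

For the last claim, the principal symbol of $F^*F$ at $(y,\theta,r|\theta|)$, for
$r\ne0$, is a constant times $|\theta|^{-1}$ times the density at $r$ of the
pushforward of $a_1(y,y,\theta,u)\,du$. Now $a_1\ge0$ for $x=y$, and
$a_1\gtrsim|\theta|^{2m+1}$ near the base point. So this symbol is
$\gtrsim|\theta|^{2m}|\log|r||$ for small $r$. An element of
$I_{GU}^{2m-\frac12,\frac12}$ has $\tilde l=0$, so its principal symbol on
$\Delta\setminus\tC$ is $O(|\theta|^{2m})$ with a constant independent of $r$.
\end{proof}

\end{document}
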